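\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tors}{{\operatorname{tors}}}
\newcommand{\by}{\xrightarrow}
\newcommand{\iso}{\by{\sim}}
\newcommand{\colim}{\varinjlim}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\newtheorem{rks}[thm]{Remarks}

\begin{document}
\title[Torsion order of surfaces]{Torsion order of surfaces: a direct proof}
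\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
When a smooth projective surface over an algebraically closed field has a rational decomposition of the diagonal, a theorem of Kahn identifies its torsion order with the exponent of its N\'eron-Severi torsion, away from the characteristic. We deduce this directly from the K\"unneth formula and the surjectivity of the Galois symbol, without motives, $K$-cohomology or Bloch-Ogus theory.
\end{abstract}
\maketitle

\tableofcontents

\subsection*{Introduction}

Let $k$ be an algebraically closed field of exponential characteristic $p$, and let $X/k$ be a connected smooth projective surface for which $\deg:CH_0(X_{k(X)})\otimes\Q\to\Q$ is bijective. The generic point of $X$ defines a $0$-cycle $\eta$ on $X_{k(X)}$, and the \emph{torsion order} $\Tor(X)$ is the least $N>0$ such that $N\eta$ comes from $CH_0(X)$ \cite{kahn,ch-le}. The main theorem of \cite{kahn} (Corollary 5.4 b) there) says that $\Tor(X)$ and the exponent of $\NS(X)_\tors$ have the same prime-to-$p$ part. This note gives a direct proof of it, in every characteristic (Corollary \ref{c1}).

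The torsion-free case in characteristic $0$ is due to Auel, Colliot-Th\'el\`ene and Parimala \cite{acp} and to Voisin \cite{voisin}. Kahn obtains the general case from an exact sequence involving the unramified $H^3$ of $X\times X$, which we neither use nor reprove. The shortest earlier route that we know is that of Gorchinskiy and Orlov \cite[Prop. 2.2 and 2.3]{go}, written over $\C$ and extended to any $k$ by Sato and Yamazaki \cite[\S 3]{sy}; see also \cite[\S 5]{hn}. It constructs an integral projector, proves that this projector is torsion, and appeals to a general theorem on the torsion of $CH^2$ for the fourfold $X\times X$.

Here no projector is constructed and no theorem on the torsion of Chow groups is quoted. Fix a prime $l\ne p$, and let $e$ be the exponent of the $l$-primary torsion of $\NS(X)$. By the K\"unneth formula, $e$ times the \emph{cohomology class} of the diagonal is a sum of cross products (Lemma \ref{l2}). Given a $0$-cycle $z$ over an extension of $k$ and a rational equivalence $nz=\dv f$, with $n$ a power of $l$, we let this sum act on the class of $f$ in $H^3$. The outcome is a relation
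\[
ef=(\text{constants})+(\text{tame symbols})+ng.
\]
The first two terms have no divisor, so $ez=\dv g$.

This argument only requires $b_1=0$ and $b_2=\rho$. It therefore bounds the torsion of $CH_0$ for all such surfaces over all extensions of $k$, independently of Bloch's conjecture (Theorem \ref{t1}). Like the earlier proofs, it depends on the Merkurjev-Suslin theorem, but we only need the surjectivity of the Galois symbol for one field. Remarks \ref{r1} give the origin of the ideas and a closer comparison.

\section{Review of \'etale cohomology}

\subsection{Notation} From now on $X$ is any connected smooth projective surface over $k$, with diagonal $\Delta$. We fix a prime $l\ne p$ and write $A\{l\}$ for the $l$-primary torsion of an abelian group $A$. The letter $n$ denotes a power of $l$, and
\[e=\text{the exponent of the finite group }\NS(X)\{l\}.\]
Cohomology is \'etale, with coefficients $\Z_l$ when none are shown. We choose an isomorphism $\Z_l(1)\simeq\Z_l$ over $k$ and omit Tate twists. For a field $F\supseteq k$, the class of $a\in F^*$ in $H^1(F,\Z/n)=F^*/F^{*n}$ is written $(a)$.

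\subsection{Results used} We take from \cite[Ch. V and VI]{milne} the following textbook facts. The group $H^1(X)$ is torsion-free, and $H^4(X)$ is generated by the class of any point of $X(k)$. There are the Kummer and K\"unneth exact sequences
\begin{equation}\label{kummer}
0\to \NS(X)\otimes\Z_l\to H^2(X)\to T_l\Br(X)\to 0,
\end{equation}
\begin{multline}\label{kunneth}
0\to\bigoplus_{i+j=4}H^i(X)\otimes H^j(X)\to H^4(X\times X)\\
\to\bigoplus_{i+j=5}\Tor_1^{\Z_l}(H^i(X),H^j(X))\to 0.
\end{multline}
A Tate module has no torsion, so $H^2(X)_\tors=\NS(X)\{l\}$.

If $W$ is a smooth closed subvariety of pure codimension $c$ in a smooth variety $V$ over an extension of $k$, the product with the fundamental class is an isomorphism $H^{i-2c}(W,\Z/n)\iso H^i_W(V,\Z/n)$ (purity). For any curve $D\subset X$, possibly singular or reducible, and for coefficients $\Z/n$ or $\Z_l$, the group $H^1_D(X)$ vanishes and $H^2_D(X)$ is generated by the classes of the components of $D$.

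The one deep input beyond this formalism is a statement about fields.

\begin{thm}[Merkurjev-Suslin \cite{ms}]\label{ms} For any field $F\supseteq k$, the group $H^2(F,\Z/n)$ is generated by the products $(a)\cup(b)$ with $a,b\in F^*$.
\end{thm}

\subsection{Correspondences} Let $K/k$ be an extension, and $\pi:X_K\to\Spec K$ the structural morphism. After reduction modulo $n$ and extension of scalars, a class $\theta\in H^4(X\times X)$ acts on $H^i(X_K,\Z/n)$ by
\[\theta^*\xi=p_{1*}(\theta\cup p_2^*\xi).\]
It acts on $H^i(X)$ by the same formula. The class $\cl(\Delta)$ acts as the identity. For $\alpha,\beta$ of even degrees, the projection formula and base change give
\begin{equation}\label{prod}
(\alpha\times\beta)^*\xi=\alpha\cup\pi^*\pi_*(\beta\cup\xi),
\end{equation}
where $\pi_*$ maps $H^j(X_K,\Z/n)$ to $H^{j-4}(K,\Z/n)$.

\section{The diagonal in cohomology}

Consider the following condition on $X$.

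\begin{ass}\label{a1} $H^1(X)=0$ and $\NS(X)\otimes\Z_l=H^2(X)$.
\end{ass}

As $H^1(X)$ and $T_l\Br(X)$ are torsion-free, it may be checked after tensoring with $\Q$: it amounts to $b_1=0$ and $b_2=\rho$. The first lemma is the usual argument of Bloch and Srinivas \cite{bs}.

\begin{lemma}\label{l1} Suppose that $N\eta$ comes from $CH_0(X)$ for some $N>0$. Then Assumption \ref{a1} holds and $e\mid N$.
\end{lemma}

\begin{proof} Spreading out the hypothesis, we get $N\Delta=X\times y+Z$ in $CH^2(X\times X)$, where $y$ is a $0$-cycle and $Z$ is supported on $D\times X$ for some curve $D$. Let $A=\Z_l$ or $\Z/e$, and let $\xi\in H^i(X,A)$ with $i>0$. Then $\cl(y)\cup\xi\in H^{4+i}(X,A)=0$, so $N\xi=\cl(Z)^*\xi$ by \eqref{prod}. This class vanishes on $X-D$, hence comes from $H^i_D(X,A)$.

For $i=2$ we find $NH^2(X)\subseteq\NS(X)\otimes\Z_l$, and for $i=1$ we find $NH^1(X,A)=0$. This proves Assumption \ref{a1}. It also proves $e\mid N$, because the Bockstein homomorphism maps $H^1(X,\Z/e)$ onto $H^2(X)_\tors$.
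\end{proof}

\begin{lemma}\label{l2} Under Assumption \ref{a1}, there are integral curves $D_i\subset X$ and classes $\beta_i\in H^2(X)$, $u,v\in H^4(X)$ such that
\begin{equation}\label{diag}
e\cl(\Delta)=u\times 1+1\times v+\sum_i\cl(D_i)\times\beta_i.
\end{equation}
\end{lemma}

\begin{proof} Since $H^1(X)=0$, the last group in \eqref{kunneth} consists of two copies of $\Tor_1^{\Z_l}(H^2(X)_\tors,H^3(X))$, and $e$ kills it. So $e\cl(\Delta)$ belongs to the first group. There, only $(i,j)=(4,0),(0,4),(2,2)$ contribute, and $H^2(X)$ is generated by classes of curves.
\end{proof}

\section{Torsion $0$-cycles on surfaces}

\subsection{The class of a rational equivalence}\label{s3.1} Let $K$ be a perfect extension of $k$. Put $V=X_K$, and let $F$ be its function field. We write the group
\[R=\bigoplus_{C}K(C)^*\qquad(C\subset V\text{ an integral curve})\]
additively. There are homomorphisms
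\[F^*\otimes F^*\by{\ t\ }R\by{\dv}Z_0(V),\]
where $Z_0(V)$ is the free group of $0$-cycles and $t$ is the tame symbol: if $a,b$ have orders $r,s$ along $C$, the component of $t(a\otimes b)$ at $C$ is the restriction of $(-1)^{rs}a^s/b^r$. The cokernel of $\dv$ is $CH_0(V)$ by definition, and it is classical that $\dv\circ t=0$ (see e.g. \cite[\S 3]{rost}). Set
\[R_n=\{f\in R\mid \dv f\in nZ_0(V)\}.\]
For an integral curve $D\subset X$ and $a\in K^*$, let $a_D\in R$ be the constant function $a$ on $D_K$. Its divisor is $0$, so it lies in $R_n$.

\begin{lemma}\label{l3} There is a homomorphism $\gamma:R_n\to H^3(V,\Z/n)$ with the following properties.\\
a) Each class $\gamma(f)$ vanishes on some dense open subset of $V$.\\
b) $\gamma(a_D)=\pm\cl(D)\cup\pi^*(a)$.\\
c) $\Ker\gamma=\IM t+nR$.
\end{lemma}

\begin{proof} In this proof all coefficients are $\Z/n$. We use the standard fact that, through purity and Kummer theory, the boundary maps of localisation sequences are given by the divisor on $H^1$ and by the tame symbol on products $(a)\cup(b)$, up to a sign depending only on the degree \cite[\S 1]{ctss}, \cite{jss}.

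Let $C\subset V$ be a reduced curve, and $S\subset C$ a finite set of closed points containing the singular ones. As $K$ is perfect, $S$ and $C-S$ are smooth. Purity turns the exact sequence
\[H^3_S(V)\to H^3_C(V)\to H^3_{C-S}(V-S)\to H^4_S(V)\]
into
\[0\to H^3_C(V)\to H^1(C-S)\to\bigoplus_{S}\Z/n.\]
Passing to the limit over $S$, then over $C$, we obtain
\[\colim_C H^3_C(V)=\Ker\big(R/n\by{\dv}Z_0(V)/n\big)=R_n/nR.\]
Hence the limit of the exact sequences $H^2(V-C)\to H^3_C(V)\to H^3(V)$ is an exact sequence
\[H^2(F)\to R_n/nR\to H^3(V).\]
Its second map defines $\gamma$, and a) is clear. The purity isomorphism is the product with the fundamental class, so $a_D$ corresponds up to sign to the product of $\pi^*(a)$ with the class of $D_K$ in $H^2_{D_K}(V)$; this gives b). Finally, Theorem \ref{ms} shows that the image of $H^2(F)$ is generated by tame symbols, which is c).
\end{proof}

\subsection{The torsion order}

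\begin{thm}\label{t1} Under Assumption \ref{a1}, the group $CH_0(X_K)\{l\}$ is killed by $e$ for every extension $K/k$.
\end{thm}

\begin{proof} By a transfer argument, passing to the perfect closure of $K$ is injective on $CH_0(X_K)\{l\}$. So we may assume that $K$ is perfect and use the notation of \S\ref{s3.1}. Let $z\in Z_0(V)$ satisfy $nz=\dv f$ for some power $n$ of $l$ and some $f\in R$. Then $f\in R_n$. We apply the three terms of \eqref{diag} to $\xi=\gamma(f)$, using \eqref{prod}.
\begin{itemize}
\item The term $u\times1$ gives $0$, because $\pi_*\xi\in H^{-1}(K,\Z/n)=0$.
\item The term $1\times v$ gives $0$. Indeed $X(k)$ is Zariski dense in $V$, so by Lemma \ref{l3} a) there is $x\in X(k)$ with $x_K^*\xi=0$. The class $v$ is a multiple of $\cl(x)$, and $\cl(x)\cup\xi=(x_K)_*x_K^*\xi=0$.
\item The term $\cl(D_i)\times\beta_i$ gives $\cl(D_i)\cup\pi^*(a_i)$, where $a_i\in K^*$ represents $\pi_*(\beta_i\cup\xi)\in H^1(K,\Z/n)$.
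\end{itemize}
By Lemma \ref{l3} b), it follows that $\gamma(ef)=\gamma(c)$ with $c=\sum\pm(a_i)_{D_i}$. By Lemma \ref{l3} c), there are $s\in F^*\otimes F^*$ and $g\in R$ such that
\[ef=c+t(s)+ng.\]
Taking divisors, we get $enz=n\dv g$. This is an equality in the free abelian group $Z_0(V)$, hence $ez=\dv g$.
\end{proof}

\begin{cor}[Kahn]\label{c1} Suppose that $CH_0(X_{k(X)})\otimes\Q\iso\Q$. Then $\Tor(X)$ and the exponent of $\NS(X)_\tors$ have the same prime-to-$p$ part.
\end{cor}

\begin{proof} Choose $x\in X(k)$. The class of $\eta-x_{k(X)}$ in $CH_0(X_{k(X)})$ has degree $0$, hence finite order $M$, and $\Tor(X)\mid M$. Let $l\neq p$ be any prime. By Lemma \ref{l1}, Assumption \ref{a1} holds and $e\mid\Tor(X)$. By Theorem \ref{t1}, the $l$-part of $M$ divides $e$. So the $l$-part of $\Tor(X)$ is exactly $e$.
\end{proof}

\begin{rks}\label{r1} a) The ingredients are old. Lemma \ref{l3} and the final division by $n$ are Bloch's method for torsion cycles \cite{bloch}, developed in \cite[\S 18]{ms} and \cite{ctss}; we have kept only the part which follows from localisation and purity. Voisin \cite[\S 2]{voisin} starts from a K\"unneth decomposition of $\cl(\Delta)$ in the torsion-free case, and lifts it to the Chow group by way of algebraic equivalence. The two $\Tor$ terms of Lemma \ref{l2} are also the source of the exponent in \cite{kahn}. Torsion cycles on $X_K$ are studied through cohomology in \cite{ctr} and \cite{sy}. The shortcut taken here is to leave \eqref{diag} in cohomology and to apply it to the class of a single rational equivalence.

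b) The argument of \cite{go} and \cite[\S 3]{sy} has four steps:
\begin{itemize}
\item[(i)] the Picard lattice is unimodular away from $p$, which allows one to split off the Lefschetz summands of the motive of $X$;
\item[(ii)] the remaining summand is torsion, by a vanishing criterion for Chow motives with rational coefficients;
\item[(iii)] away from $p$, $CH^2(X\times X)_\tors$ is a subquotient of $H^3(X\times X,\Q/\Z(2))$, a theorem obtained in \cite[\S 18]{ms} by combining the norm residue isomorphism with the Gersten resolutions of Quillen and Bloch-Ogus;
\item[(iv)] the exponent of that group is bounded by Poincar\'e duality and the K\"unneth formula.
\end{itemize}
Steps (i) and (ii) have no counterpart above. Step (iii) is replaced by the two localisation sequences of Lemma \ref{l3}, on the surface itself. Of (iv) only the K\"unneth formula remains, since we never need to know anything about $H^3(X)$. Lemma \ref{l1} is needed in either approach. The longer arguments give further information, on the Chow motive of $X$ in \cite{go} and on the unramified cohomology of $X\times X$ in \cite{kahn,sy}.

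c) Theorem \ref{t1} makes no hypothesis on $CH_0\otimes\Q$; for instance, it applies to every complex surface with $p_g=q=0$. Without such a hypothesis, Colliot-Th\'el\`ene's appendix to \cite{kahn} (Th\'eor\`eme A.1 and Remarques A.2) gives the bound $e^2$ in characteristic $0$, for a class of $K$-surfaces which need not come from $k$. For those which do, Theorem \ref{t1} lowers it to $e$.
\end{rks}

\end{document}
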